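\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Algorithm}[theorem]{Algorithm}
\setlist[enumerate]{label=\rm(\roman*)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newcommand{\BB}{\mathcal B}
\newcommand{\NC}{\mathcal N}
\newcommand{\EE}{\mathsf E}
\newcommand{\PO}{\mathsf P}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
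\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hu}{\widehat u}
\DeclareMathOperator{\sid}{sid}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Sparse and Stable Learning by\\ Randomized Proximal Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how sparse a stable learning method can be when its
predictions are linear combinations of $N$ bounded features with
arbitrary correlations. Consider the uniformly stable learners that
come within $\varepsilon$ of the best predictor in the unit $\ell^1$
ball. We show that the least number of features they need is the size
of the largest subset of the dictionary with Sidon constant
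$1/\varepsilon$, up to a constant factor in $\varepsilon$ and
logarithmic factors in the size. The lower bound is topological. The
upper bound is attained by a convex composite estimator whose
thresholds are drawn once from an exponential distribution. For smooth
losses, on any fixed sample, this estimator selects only
$O((\log N)/\varepsilon)$ features with high probability. For least
squares on any design, it matches the worst-case sparsity of best
subset selection over the $\ell^1$ ball, up to logarithmic factors in
size and accuracy. We also give a linearly convergent thresholding
algorithm whose iterates are all sparse.
\end{abstract}

\section{Introduction}

Two properties are commonly requested of a method that learns from
examples. It should be \emph{sparse}, in that it uses few of the
available features, and it should be \emph{stable}, in that replacing
one example has little effect on its output. We study the conflict
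between these requirements for predictors of the form
\begin{equation}
f_u=\sum_{k\in\KK}\mu_k\phi_k,\qquad u=(\mu_k)_{k\in\KK}\in\RR^\KK,
\end{equation}
where $(\phi_k)_{k\in\KK}$ is a dictionary of $N$ bounded functions on
an input set $\XC$. The coefficients are to be learned from a sample
$z=(x_i,y_i)_{1\leq i\leq n}$.

The elastic net \cite{ZH,DDR} and the composite model of Combettes,
Salzo, and Villa \cite{CSV} were designed to meet both requirements.
They add to the empirical risk a thresholding term, which is meant to
produce sparsity, and a strictly convex power term, which produces
stability. It is proved in \cite{CSV} that the resulting estimators
are consistent, but the number of features they select is not
estimated. There are reasons to doubt that both goals can be reached.
An elastic net with equal thresholds that selects a feature also
selects every copy of it. Conversely, Xu, Caramanis, and Mannor
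\cite{XCM} proved that a broad class of methods which discard
duplicated features, including the Lasso, cannot be uniformly stable
in the sense of \cite{BE}. Their theorem concerns this structural
property. It does not say how many features a stable method needs.

We answer that question for every finite dictionary. Our estimator is
a member of the family of \cite{CSV}, restricted to the $\ell^1$ ball.
Given a convex loss $\ell$, it is
\begin{equation}
\label{e:est}
\hu(z)\in\operatorname*{Argmin}_{\norm{u}_1\leq1}
\bigg(\frac1n\sum_{i=1}^n\ell\big(f_u(x_i),y_i\big)
+\sum_{k\in\KK}\Big(\omega_k\abs{\mu_k}+\frac{\eta}{r}\abs{\mu_k}^r
\Big)\bigg),
\end{equation}
where $r=1+1/\log N$. The thresholds $(\omega_k)_{k\in\KK}$ are drawn
at random, once, before any data are seen. Our contributions are as
follows.
\begin{itemize}
\item
We show that the least sparsity of a uniformly stable
$\varepsilon$-accurate learner is governed by one geometric quantity,
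the Sidon dimension of the dictionary at scale $\varepsilon$
(Theorem~\ref{t:main}). Slightly above this level,
\eqref{e:est} applied to a rounded dictionary is sparse on
\emph{every} sample and has stability $O(\log^2N/(\varepsilon n))$.
Below it, the stability of any accurate learner, convex or not, stays
bounded away from zero. For instance, in linear regression with $N$
bounded covariates, every stable learner with nontrivial accuracy uses
at least half of the covariates on some sample.
\item
We show that, for a smooth loss and any \emph{fixed} sample,
\eqref{e:est} is much sparser with high probability, while it remains
stable and accurate on all samples (Theorem~\ref{t:est}). For least
squares the bound is optimal up to logarithms on every design
(Proposition~\ref{p:subset}). The sparsity bound also covers the
randomly weighted Lasso, which is the case $\eta=0$.
\end{itemize}

The closest earlier results are of three kinds. First, bounds on the
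support of the Lasso that improve on the rank of the design rely on
conditions of restricted eigenvalue or restricted isometry type
\cite{BRT,Fou}, or on averaging over Gaussian noise \cite{ZHT}. The
stability of sparse estimators has been studied under restricted
strong convexity \cite{YL} and in the sparse mean model \cite{CLB}.
Second, greedy algorithms give sparsity for arbitrary dictionaries
\cite{BCDD}, even at the metric entropy rate \cite{LS}, but they are
discontinuous in the data. Stable approximation at the entropy rate is
obtained in \cite{CDPW}, with decoders that are not sparse expansions.
Third, the Borsuk--Ulam theorem is a classical source of lower bounds
for continuous approximation \cite{DHM}, and it has recently been used
to bound list replicability \cite{CCMY,BHHLT,CMW}. Our lower bound
uses spheres of realizable distributions, as these last papers do.

Several other ideas are borrowed. Random Lasso weights appear in
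\cite{MB}. Exponential perturbations are used to control near ties in
\cite{KV,MPX}. Changes of variables based on optimality conditions are
used in \cite{CMS} to prove privacy. Exponents $r$ close to $1$ are
standard in online learning \cite{Gen}. To our knowledge, the
characterization of stable sparsity and the determinant inequality
behind Theorem~\ref{t:est}\ref{t:est4} are new.

Section~\ref{s:main} contains the setting and the statements. The
upper bounds are proved in Section~\ref{s:stat} and the lower bounds
in Section~\ref{s:low}. The algorithm is analyzed in
Section~\ref{s:alg}. Appendices~\ref{a:cov} and~\ref{a:bu} collect
facts on covering numbers and on odd maps.

\medskip\noindent
{\bfseries Notation.}
The cardinality of the support of $u\in\RR^\KK$ is $\norm{u}_0$, and
$\BB=\{u\in\RR^\KK\mid\norm{u}_1\leq1\}$ has indicator function
$\iota_\BB$. For $f\colon\XC\to\RR$, $\norm{f}_\infty=\sup_\XC\abs{f}$.
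For $E\subset\RR^\KK$, $\NC(E,t)$ is the least number of closed
$\ell^\infty$ balls of radius $t$, with arbitrary centers, that cover
$E$. We write $z\sim z'$ when two samples of the same size differ in
at most one entry. The letter $C$ stands for absolute constants.

\section{Problem setting and main results}
\label{s:main}

The following setting is used throughout.

\begin{assumption}
\label{ass}
$\XC$ is a measurable space, $\YC\subset\RR$ is a Borel set, $\KK$ has
$N\geq3$ elements, and each $\phi_k\colon\XC\to[-1,1]$ is measurable.
The feature map is $\Phi\colon x\mapsto(\phi_k(x))_{k\in\KK}$, and
\begin{equation}
\Gamma=\conv\big(\Phi(\XC)\cup-\Phi(\XC)\big)\subset[-1,1]^\KK.
\end{equation}
The loss $\ell\colon\RR\times\YC\to[0,+\infty[$ is measurable, it is
convex in its first argument, and $\ell(0,\cdot)$ is bounded. For some
$L>0$, all subgradients of $\ell(\cdot,y)$ at points of $[-1,1]$ lie
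in $[-L,L]$. The empirical risk of a sample $z$ and the risk under a
distribution $P$ are
\begin{equation}
F_z(u)=\frac1n\sum_{i=1}^n\ell\big(f_u(x_i),y_i\big)
\quad\text{and}\quad
R_P(u)=\int\ell\big(f_u(x),y\big)\,dP(x,y).
\end{equation}
\end{assumption}

Some statements need one of the following conditions.
\begin{enumerate}
\item[(M)]
$\{-1,1\}\subset\YC$, $\ell(t,-1)=\ell(-t,1)$ for every $t\in\RR$, and
$c=\ell(0,1)-\ell(1,1)>0$.
\item[(S)]
Each $\ell(\cdot,y)$ is of class $C^2$, with second derivative at most
$\Lambda\in\left]0,+\infty\right[$ on $[-1,1]$.
\end{enumerate}
The square loss with $\YC=[-1,1]$ satisfies both, with $L=4$, $c=1$,
and $\Lambda=2$. The logistic loss satisfies both as well, and the
absolute and hinge losses satisfy (M). An $\ell^1$ ball of another
radius is handled by rescaling the first argument of $\ell$.

\begin{definition}
A \emph{learner} is a sequence of measurable maps
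$A_n\colon(\XC\times\YC)^n\to\RR^\KK$, $n\geq1$. It is
\emph{$s$-sparse} if $\norm{A_n(z)}_0\leq s$ for all $n$ and $z$. It
is \emph{$\varepsilon$-accurate} if
$F_z(A_n(z))\leq\min F_z(\BB)+\varepsilon$ for all $n$ and $z$. Its
\emph{stability} is
\begin{equation}
\beta_n=\sup_{z\sim z'}\norm{f_{A_n(z)}-f_{A_n(z')}}_\infty.
\end{equation}
We denote by $s_*(\varepsilon)$ the least $s$ for which there is an
$s$-sparse $\varepsilon$-accurate learner with $\beta_n\to0$.
\end{definition}

A learner need not take its values in $\BB$. If it does, its uniform
stability in the sense of \cite{BE} is at most $L\beta_n$. For the
square loss with $\YC=[-1,1]$, the uniform stability of any learner is
at least $2\beta_n$, because $\ell(t,-1)-\ell(t,1)=4t$.

\begin{definition}
Let $t>0$. The \emph{Sidon dimension} $\sid(t)$ is the largest
cardinality of a set $S\subset\KK$ such that
$\norm{f_u}_\infty\geq t\norm{u}_1$ for every $u$ supported in $S$.
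\end{definition}

Our main result is the following.

\begin{theorem}
\label{t:main}
Suppose that Assumption~\ref{ass} holds and let
$\varepsilon\in\left]0,L\right]$.
\begin{enumerate}
\item\label{t:main1}
There is an $\varepsilon$-accurate learner with values in $\BB$ such
that, for every $n$ and all $z\sim z'$,
\begin{equation}
\norm{A_n(z)}_0\leq C\Big(1+\sid\Big(\frac{\varepsilon}{32L}\Big)\Big)
\log^7\frac{NL}{\varepsilon},\qquad
\norm{A_n(z)-A_n(z')}_1\leq\frac{CL\log^2N}{\varepsilon n}.
\end{equation}
\item\label{t:main2}
Suppose that {\rm(M)} holds, let $t>\varepsilon/c$, and consider an
$s$-sparse learner with $s<\sid(t)/2$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{t:main2a}
If it is $\varepsilon$-accurate, then $\inf_n\beta_n>0$ and, for every
$n$,
\begin{equation}
\sup_{z\sim z'}\norm{A_n(z)-A_n(z')}_\infty
\geq\frac{ct-\varepsilon}{2L\,\sid(t)^2}.
\end{equation}
\item\label{t:main2b}
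If it merely satisfies
$\limsup_n\sup_P\big(\EE R_P(A_n(Z))-\min R_P(\BB)\big)\leq\varepsilon$,
where $Z$ has law $P^{\otimes n}$, then $\liminf_n\sqrt n\,\beta_n>0$.
\end{enumerate}
\end{enumerate}
In particular, under {\rm(M)},
\begin{equation}
\label{e:char}
\frac12\sid\Big(\frac{2\varepsilon}{c}\Big)\leq s_*(\varepsilon)\leq
C\Big(1+\sid\Big(\frac{\varepsilon}{32L}\Big)\Big)
\log^7\frac{NL}{\varepsilon}.
\end{equation}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item
The upper bound holds for stability of the coefficients, whereas the
lower bound requires only stability of the predictions. Thus
\eqref{e:char} is valid for both notions.
\item
By symmetrization and contraction \cite[Chapter~4]{LT}, every
$\varepsilon$-accurate learner with values in $\BB$ satisfies
$\EE R_P(A_n(Z))\leq\min R_P(\BB)+\varepsilon+2L\sqrt{2\log(2N)/n}$
for every $P$. Letting $\varepsilon\to0$ with $n$ therefore gives
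consistent estimators.
\item
The stability in \ref{t:main1} is in general optimal up to the factor
$\log^2N$, even among dense learners. Take the absolute loss,
$\YC=\{-1,1\}$, $\varepsilon\leq1/2$, and a point $x$ with
$\norm{\Phi(x)}_\infty=1$. Let $j$ be the least integer with the
parity of $n$ such that $j\geq2\varepsilon n$. Consider two samples
whose inputs all equal $x$, whose labels sum to $j$ and to $-j$, and
which differ in $j$ entries. Accuracy forces the predictions at $x$ to
be at least $1/2$ and at most $-1/2$, respectively. Hence
$\beta_n\geq1/(2\varepsilon n+2)$.
\item
We have not optimized the exponent $7$. Some power of $\log N$ is
necessary in \eqref{e:char}; see Remark~\ref{r:log}.
\end{enumerate}
\end{remark}

\begin{example}\
\label{ex}
\begin{enumerate}
\item\label{ex1}
For the coordinate functions on $[-1,1]^N$, $\sid(1)=N$. Hence, for
the square loss, $s_*(\varepsilon)\geq N/2$ for every $\varepsilon<1$.
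\item\label{ex2}
Under the condition $\sum_k\phi_k^2\leq\kappa^2$ of \cite{CSV}, we
have $\norm{\sum_{k\in S}\phi_k}_\infty\leq\kappa\sqrt{\abs S}$, so
that $\sid(t)\leq\kappa^2/t^2$. For the coordinate functions on the
Euclidean unit ball, $\sid(t)=\min\{N,\lfloor1/t^2\rfloor\}$.
\item
If $\XC$ is finite, random signs give $\sid(t)\leq2\log(2\abs\XC)/t^2$.
Thus every dictionary on $\{-1,1\}^p$ admits a stable learner with
$p/\varepsilon^2$ features, up to the logarithms in \eqref{e:char}.
\item
Consider $\pm1$-valued decision stumps on $\RR^p$ with at least $1/t$
cut points per coordinate, where $t\leq1$. Alternating signs give
$\sid(t)\leq2p/t$. The oscillation of $f_u$ is at least twice the sum,
over the coordinates, of the largest coefficient in absolute value,
and this gives $\sid(t)\geq p\lfloor1/t\rfloor$.
\end{enumerate}
\end{example}

We now specify the estimator. Fix $\tau>0$,
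$\delta\in\left]0,1\right[$, and $\eta\in[0,\tau/4]$. Let
$(E_k)_{k\in\KK}$ be independent standard exponential random variables
and set
\begin{equation}
\label{e:G}
\begin{cases}
\lambda=\tau\log(N/\delta),\quad\omega_k=\lambda-\tau E_k,\quad
r=1+1/\log N\in\left]1,2\right[\\[1mm]
G\colon u\mapsto\iota_\BB(u)+\sum_{k\in\KK}
\big(\omega_k\abs{\mu_k}+(\eta/r)\abs{\mu_k}^r\big).
\end{cases}
\end{equation}
The event $\Omega_0=\{\min_k\omega_k>0\}$ has probability at least
$1-\delta$. On $\Omega_0$, the function $G$ is convex and $\hu(z)$
denotes a minimizer of $F_z+G$.

The sparsity on a given sample is measured by a spectral quantity. For
$\varnothing\neq S\subset\KK$, let
\begin{equation}
M_{z,S}=\frac{1}{\abs S}
\Big(\frac1n\sum_{i=1}^n\phi_j(x_i)\phi_k(x_i)\Big)_{j,k\in S}.
\end{equation}
Let $\rk_z(\rho)$ be the maximum, over all such $S$, of the number of
eigenvalues of $M_{z,S}$ that exceed $\rho^2$. Since $M_{z,S}$ has
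trace at most $1$, we always have $\rk_z(\rho)\leq1/\rho^2$.

\begin{theorem}
\label{t:est}
Suppose that Assumption~\ref{ass} holds and let $G$ be as in
\eqref{e:G}.
\begin{enumerate}
\item\label{t:est1}
On $\Omega_0$, every sample satisfies
$F_z(\hu(z))\leq\min F_z(\BB)+\tau\log(eN/\delta)$.
\item\label{t:est2}
Suppose that $\eta>0$. On $\Omega_0$, $\hu(z)$ is unique and, for all
$z\sim z'$,
\begin{equation}
\norm{\hu(z)-\hu(z')}_1\leq\frac{4eL\log N}{\eta n}.
\end{equation}
\item\label{t:est3}
There is an event $\Omega_1\subset\Omega_0$ of probability at least
$1-2\delta$ on which, for all samples of all sizes simultaneously,
\begin{equation}
\label{e:s1}
\norm{\hu(z)}_0\leq s_1:=3\log\Big(\frac1\delta
\Big\lceil\frac{4L}{\tau}\Big\rceil
\NC\Big(\Gamma,\frac{\tau}{4L}\Big)\Big).
\end{equation}
\item\label{t:est4}
Suppose that {\rm(S)} holds and fix a sample $z$. With probability at
least $1-2\delta$, the event $\Omega_0$ occurs, $\hu(z)$ is unique,
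and
\begin{equation}
\label{e:s2}
\norm{\hu(z)}_0\leq3\rk_z\Big(\sqrt{\frac{\tau}{8\Lambda}}\,\Big)
+4\log\frac1\delta+7\leq\frac{24\Lambda}{\tau}+4\log\frac1\delta+7.
\end{equation}
\end{enumerate}
\end{theorem}

The first bound in \eqref{e:s2} cannot be improved by more than
logarithms, by any method and on any design.

\begin{proposition}
\label{p:subset}
Take the square loss with $\YC=[-1,1]$, and fix $x_1,\ldots,x_n$,
$\varepsilon>0$, and $s\in\{1,\ldots,N\}$. Suppose that, for every
choice of $y_1,\ldots,y_n$, some $v\in\RR^\KK$ with $\norm v_0\leq s$
satisfies $F_z(v)\leq\min F_z(\BB)+\varepsilon$. Then
\begin{equation}
\rk_z(2\sqrt\varepsilon)\leq4s\log(25N/s).
\end{equation}
Consequently, for $\tau=64\varepsilon$ and each choice of the
responses, with probability at least $1-2\delta$ the estimator
$\hu(z)$ has accuracy $64\varepsilon\log(eN/\delta)$ and at most
$12s\log(25N/s)+4\log(1/\delta)+7$ nonzero coefficients.
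\end{proposition}

\begin{remark}\
\begin{enumerate}
\item
Take $\tau=\varepsilon/\log(eN/\delta)$ and $\eta=\tau/4$. On
$\Omega_0$, the estimator is $\varepsilon$-accurate and uniformly
stable. Under (S), by \ref{t:est4} and Fubini's theorem, on a sample
drawn independently of $\omega$ it uses
$O((1+\Lambda/\varepsilon)\log(N/\delta))$ features with probability
at least $1-2\delta$. In Example~\ref{ex}\ref{ex1}, allowing sparsity
to fail with small probability thus replaces $N/2$ features by
$O((\log N)/\varepsilon)$.
\item
In Example~\ref{ex}\ref{ex2}, $M_{z,S}$ has order $\abs S$ and trace
at most $\kappa^2/\abs S$, so $\rk_z(\rho)\leq\kappa/\rho$. Up to
logarithms, a stable learner may then need $\varepsilon^{-2}$ features
on its worst sample, while $\varepsilon^{-1/2}$ suffice on any fixed
one.
\item
The proof of Theorem~\ref{t:main}\ref{t:main1} rounds $\Phi$ to a net
of $\Gamma$, and we do not claim that this step is efficient. Without
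rounding, \eqref{e:s1} and Lemma~\ref{l:fat} give
$s_1\leq C(1+\sid(\tau/(16L)))\log^2(NL/\tau)$ for $\delta=1/4$ and
$\tau\leq L$. The Sidon dimension is then evaluated at a scale which
is smaller by a factor of order $\log N$.
\end{enumerate}
\end{remark}

We conclude with the computation of $\hu(z)$. The following method
thresholds a running average of the gradients.

\begin{Algorithm}
\label{algo}
Suppose that (S) holds, that $\eta>0$, and that $\Omega_0$ occurs. Set
$\alpha=\eta/(2e\log N)$, $\vartheta=\Lambda/\alpha$, and $g_0=0$. For
$m=0,1,\ldots$, compute $u_m=(\mu_{m,k})_{k\in\KK}$ and
$g_{m+1}=(g_{m+1,k})_{k\in\KK}$ by
\begin{equation}
\left\lfloor
\begin{array}{l}
\mu_{m,k}=-\sign(g_{m,k})
\big((\abs{g_{m,k}}-\omega_k-\nu_m)_+/\eta\big)^{1/(r-1)}
\quad(k\in\KK)\\[1mm]
g_{m+1}=\big(\vartheta g_m+\nabla F_z(u_m)\big)/(1+\vartheta),
\end{array}
\right.
\end{equation}
where $\nu_m$ is the least nonnegative number for which $u_m\in\BB$.
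\end{Algorithm}

\begin{theorem}
\label{t:alg}
In Algorithm~\ref{algo}, set $J=F_z+G$ and
$\varepsilon=\tau\log(eN/\delta)$. Then, for every $m$,
\begin{equation}
J(u_{m+1})-\min J\leq\vartheta\varepsilon
\Big(\frac{\vartheta}{1+\vartheta}\Big)^m
\quad\text{and}\quad
\norm{u_m-\hu(z)}_1^2\leq\frac{2\varepsilon}{\alpha}
\Big(\frac{\vartheta}{1+\vartheta}\Big)^m.
\end{equation}
On $\Omega_1$, we have in addition $\norm{u_m}_0\leq s_1$ for every
$m$ and every sample.
\end{theorem}

\section{Statistical modeling and analysis}
\label{s:stat}

In this section we prove Theorem~\ref{t:est} and
Theorem~\ref{t:main}\ref{t:main1}. We begin with the optimality
conditions. Assume that every $\omega_k$ is positive and let
$g=(g_k)_{k\in\KK}\in\RR^\KK$. A point $u\in\BB$ minimizes
$\scal{g}{\cdot}+G$ if and only if there is $\nu\geq0$ such that
$\nu(1-\norm u_1)=0$ and
\begin{equation}
\label{e:kkt}
(\forall k\in\KK)\quad
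0\in g_k+(\omega_k+\nu)\,\partial\abs{\cdot}(\mu_k)
+\eta\sign(\mu_k)\abs{\mu_k}^{r-1}.
\end{equation}
Moreover, $\hu(z)$ minimizes $\scal{g}{\cdot}+G$ for some
$g\in\partial F_z(\hu(z))$. By Assumption~\ref{ass},
\begin{equation}
\label{e:grad}
(\forall u\in\BB)\quad\partial F_z(u)\subset L\Gamma.
\end{equation}

The choice of $r$ makes $G$ strongly convex for the $\ell^1$ norm.

\begin{lemma}
\label{l:sc}
Set $\alpha=\eta/(2e\log N)$. On $\Omega_0$, for all $u,v\in\BB$ and
$u^*\in\partial G(u)$,
\begin{equation}
G(v)\geq G(u)+\scal{v-u}{u^*}+\frac\alpha2\norm{v-u}_1^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi=\norm{\cdot}_r^r/r$, write $v=(\xi_k)_{k\in\KK}$, and set
$b_k=\max\{\abs{\mu_k},\abs{\xi_k}\}$. Since $\sum_kb_k\leq2$,
H\"older's inequality gives $\sum_kb_k^{2-r}\leq2N^{r-1}=2e$. Summing
over the indices with $b_k>0$ and using the Cauchy--Schwarz
inequality, we obtain
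\begin{equation}
\scal{v-u}{\nabla\varphi(v)-\nabla\varphi(u)}
\geq(r-1)\sum_k\frac{(\xi_k-\mu_k)^2}{b_k^{2-r}}
\geq\frac{\norm{v-u}_1^2}{2e\log N}.
\end{equation}
Integration along segments gives the claim for $\eta\varphi$ in place
of $G$. It remains to add the subgradient inequality for the convex
function $G-\eta\varphi$.
\end{proof}

The next lemma gives sparsity for all gradients at once. By
\eqref{e:kkt}, an active feature reaches its threshold, but no feature
exceeds it by more than $\eta$. Exponential thresholds rarely allow
many features in such a narrow band.

\begin{lemma}
\label{l:unif}
There is an event $\Omega_1\subset\Omega_0$ of probability at least
$1-2\delta$ on which, for every $g\in L\Gamma$, every minimizer $u$ of
$\scal{g}{\cdot}+G$ satisfies $\norm u_0\leq s_1$.
\end{lemma}
\begin{proof}
Set $K=\lceil4L/\tau\rceil\NC(\Gamma,\tau/(4L))$. Cover $L\Gamma$ with
balls of radius $\tau/4$ and $[0,L]$ with intervals of radius
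$\tau/8$. This shows that the set
$\{(\abs{g_k}-\nu)_{k\in\KK}\mid g\in L\Gamma,\ \nu\in[0,L]\}$ is
covered by $K$ balls of radius $3\tau/8$. For each of their centers
$w$, define
\begin{equation}
I(w)=\{k\mid\omega_k\leq w_k+3\tau/8\}\quad\text{and}\quad
I'(w)=\{k\mid\omega_k<w_k-5\tau/8\}.
\end{equation}
We have $\PO[\omega_k\leq a]=\min\{1,e^{(a-\lambda)/\tau}\}$, and so
$\PO[\omega_k<a-\tau]\geq e^{-1}\PO[\omega_k\leq a]$. Conditionally on
$I(w)$, the elements of $I(w)$ therefore belong to $I'(w)$
independently, each with probability at least $1/e$. Hence
\begin{equation}
\PO\big[\abs{I(w)}\geq s_1\text{ and }I'(w)=\varnothing\big]
\leq(1-1/e)^{s_1}\leq e^{-s_1/3}=\delta/K.
\end{equation}
Let $\Omega_1$ be the part of $\Omega_0$ on which none of these $K$
events occurs. Its probability is at least $1-2\delta$.

On $\Omega_1$, let $g\in L\Gamma$, let $u\neq0$ be a minimizer, and
let $\nu$ be as in \eqref{e:kkt}. Since $\abs{\mu_k}\leq1$ and
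$\eta\leq\tau/4$,
\begin{equation}
(\forall k\in\supp u)\;\;\abs{g_k}-\nu\geq\omega_k
\qquad\text{and}\qquad
(\forall k\in\KK)\;\;\abs{g_k}-\nu\leq\omega_k+\tau/4.
\end{equation}
The first inequality implies that $\nu\leq L$. Choose a center $w$
within $3\tau/8$ of $(\abs{g_k}-\nu)_{k\in\KK}$. Then
$\supp u\subset I(w)$ and $I'(w)=\varnothing$, so that
$\norm u_0\leq\abs{I(w)}<s_1$.
\end{proof}

For a fixed sample we use a different argument. We lower each active
threshold by an amount that increases with the corresponding
coefficient. This map is injective, it changes the density of $\omega$
only moderately, and it expands volume exponentially in the size of
the support. Large supports must therefore be rare. We need the
following two classical facts.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1}
A monotone map from an open subset of $\RR^N$ to $\RR^N$ is
differentiable almost everywhere \cite{Mig}.
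\item\label{F2}
Let $T$ be a map from an open subset of $\RR^N$ to $\RR^N$. If $T$ is
injective on a measurable set $E$ and differentiable at each point of
$E$, then $T(E)$ is measurable and
$\int_E(q\circ T)\abs{\det T'}=\int_{T(E)}q$ for every Borel function
$q\geq0$ \cite[3.1.8 and 3.2.5]{Fed}.
\end{enumerate}

\begin{proposition}
\label{p:det}
Suppose that {\rm(S)} holds, fix $z$, and set
$\mathsf m=\rk_z(\sqrt{\tau/(8\Lambda)})$. Almost surely on
$\Omega_0$, $\hu(z)$ is unique. For every integer $s\geq1$,
\begin{equation}
\PO\big(\Omega_0\cap\{\norm{\hu(z)}_0=s\}\big)
\leq2^{\mathsf m+1-s}e^{3s/8}.
\end{equation}
\end{proposition}
\begin{proof}
Write $F=F_z$ and $h(t)=\eta t^r/r$ for $t\geq0$. For
$\omega\in U=\left]0,+\infty\right[^\KK$, choose a minimizer
$u(\omega)$ of $F+G$, and let $a(\omega)$ be the vector of the
absolute values of its entries.

\emph{Step 1: regular points.}
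The optimal value is a concave function of $\omega$. The vector of
absolute values of any minimizer is a supergradient of this function.
In particular,
\begin{equation}
\label{e:mono}
(\forall\omega,\omega'\in U)\quad
\scal{\omega-\omega'}{a(\omega)-a(\omega')}\leq0.
\end{equation}
Call $\omega$ \emph{regular} if both the optimal value and $a$ are
differentiable at $\omega$. By concavity and \ref{F1}, almost every
$\omega\in U$ is regular. At a regular point, all minimizers have the
same absolute values. They form a convex set, so they also have the
same signs, and the minimizer is unique. By compactness of $\BB$, it
follows that $u$ is continuous at regular points.

\emph{Step 2: the derivative of $a$.}
Let $\omega$ be regular, with $S=\supp u(\omega)$ of cardinality $s$.
For $k\in S$, the sign $\sigma_k$ of the $k$th entry of $u$ is
constant near $\omega$. For $k\notin S$, the function $a_k\geq0$
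vanishes at $\omega$, and so does its gradient. Thus $u$ is
differentiable at $\omega$, and its entries outside $S$ have zero
derivative. Define the $S\times S$ matrices
\begin{equation}
Q=-\Big(\frac{\partial a_j}{\partial\omega_k}(\omega)\Big)_{j,k\in S},
\quad
H=\big(\sigma_j\sigma_k\partial_j\partial_kF(u(\omega))\big)_{j,k\in S},
\quad
D=\diag\big(h''(a_k(\omega))\big)_{k\in S}.
\end{equation}
Set $W=\RR^S$ if $\norm{u(\omega)}_1<1$, and
$W=\{w\in\RR^S\mid\sum_kw_k=0\}$ otherwise. Let $\Pi$ be the
orthogonal projection onto $W$. In the second case, $\sum_ka_k$
attains its maximum at $\omega$. Hence, in both cases, the range of
$Q$ is contained in $W$. By \eqref{e:kkt}, for $\omega'$ near $\omega$,
\begin{equation}
(\forall k\in S)\quad
\sigma_k\partial_kF(u(\omega'))+\omega'_k+h'(a_k(\omega'))
+\nu(\omega')=0,
\end{equation}
where $\nu(\omega')=0$ in the first case. Applying $\Pi$ removes the
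multiplier. Differentiation with respect to $(\omega'_k)_{k\in S}$
then gives $\Pi(H+D)Q=\Pi$. The positive semidefinite operator
$B_0=\Pi(H+D)|_W$ is therefore onto $W$. It is thus positive definite,
and
\begin{equation}
\label{e:Q}
Q=B_0^{-1}\Pi.
\end{equation}

\emph{Step 3: the change of variables.}
Set $\Delta=\tau s/8$ and $\psi(t)=\Delta t+h'(t)$, and define
\begin{equation}
T\colon U\to\RR^\KK\colon\omega\mapsto
\big(\omega_k-\psi(a_k(\omega))\big)_{k\in\KK}.
\end{equation}
If $T\omega=T\omega'$, then \eqref{e:mono} gives
$\sum_k(\psi(a_k(\omega))-\psi(a_k(\omega')))
(a_k(\omega)-a_k(\omega'))\leq0$. Since $\psi$ is strictly increasing,
$a(\omega)=a(\omega')$, and hence $\omega=\omega'$. So $T$ is
injective.

For $\abs S=s$, let $U_S$ be the set of regular points in
$\left]0,\lambda\right]^\KK$ at which the support is $S$. Let $T_S$ be
the map that agrees with $T$ in the coordinates of $S$ and with the
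identity in the others. Then $T_S=T$ on $U_S$, because $\psi(0)=0$,
and $T_S$ is differentiable at each point of $U_S$. Its derivative is
block triangular. By \eqref{e:Q} and the identity
$\det(\Id+XY)=\det(\Id+YX)$,
\begin{equation}
\det T_S'(\omega)=\det\big(\Id+(\Delta\Id+D)Q\big)
=\frac{\det B_1}{\det B_0},
\quad\text{where}\quad B_1=\Pi(H+2D+\Delta\Id)|_W.
\end{equation}
By (S), $H\preccurlyeq\Lambda s\diag(\sigma)M_{z,S}\diag(\sigma)$.
Hence at most $\mathsf m$ eigenvalues of $H$ exceed $\Delta$. There is
thus a subspace of $W$, of dimension at least $s-1-\mathsf m$, on
which $\scal{Hw}{w}\leq\Delta\norm w_2^2$. On this subspace
$\scal{B_1w}{w}\geq2\scal{B_0w}{w}$, while $B_1\succcurlyeq B_0$ on
all of $W$. The Courant--Fischer theorem, applied to
$B_0^{-1/2}B_1B_0^{-1/2}$, yields
\begin{equation}
\label{e:jac}
\det T_S'(\omega)\geq2^{s-1-\mathsf m}.
\end{equation}

\emph{Step 4: integration.}
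The density of the thresholds is
$q(\omega)=\tau^{-N}\exp(\sum_k(\omega_k-\lambda)/\tau)$ on
$\left]-\infty,\lambda\right]^\KK$, and $T$ maps $U_S$ into this set.
On $U_S$ we have $\sum_k\psi(a_k)\leq\Delta+\eta s\leq3\tau s/8$, so
that $q\circ T\geq e^{-3s/8}q$. The sets $T(U_S)$ are pairwise
disjoint. Therefore, by \ref{F2} and \eqref{e:jac},
\begin{equation}
1\geq\sum_{\abs S=s}\int_{T(U_S)}q
=\sum_{\abs S=s}\int_{U_S}(q\circ T)\det T_S'
\geq2^{s-1-\mathsf m}e^{-3s/8}\sum_{\abs S=s}\int_{U_S}q.
\end{equation}
The last sum is the probability to be estimated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}]
\ref{t:est1}:
On $\Omega_0$ we have $0\leq G\leq\lambda+\tau=\tau\log(eN/\delta)$ on
$\BB$. It suffices to compare $\hu(z)$ with a minimizer of $F_z$ over
$\BB$.

\ref{t:est2}:
This is the classical argument of \cite{BE}. By Lemma~\ref{l:sc},
\begin{equation}
(\forall v\in\BB)\quad
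(F_z+G)(v)\geq(F_z+G)(\hu(z))+\frac\alpha2\norm{v-\hu(z)}_1^2,
\end{equation}
which gives uniqueness. Take $v=\hu(z')$ and add the same inequality
with $z$ and $z'$ exchanged. Since $F_z-F_{z'}$ is
$(2L/n)$-Lipschitz continuous on $\BB$ for the $\ell^1$ norm, we get
$\alpha\norm{\hu(z)-\hu(z')}_1^2\leq(2L/n)\norm{\hu(z)-\hu(z')}_1$.

\ref{t:est3}:
Combine \eqref{e:grad} and Lemma~\ref{l:unif}.

\ref{t:est4}:
Set $s_2=3\mathsf m+4\log(1/\delta)+7$. Since $\log2-3/8>0.3$,
Proposition~\ref{p:det} gives
\begin{equation}
\PO\big(\Omega_0\cap\{\norm{\hu(z)}_0\geq s_2\}\big)
\leq\frac{2^{\mathsf m+1}e^{-0.3s_2}}{1-e^{-0.3}}
\leq2^{\mathsf m+3}e^{-0.3s_2}\leq\delta.
\end{equation}
We conclude by recalling that $\PO(\Omega_0)\geq1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{t:main1}]
Set
\begin{equation}
\delta=\frac14,\quad\tau=\frac{\varepsilon}{2\log(4eN)},\quad
\eta=\frac\tau4,\quad\rho=\frac{\varepsilon}{4L},\quad
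\mathcal L=\log\frac{NL}{\varepsilon}\geq1.
\end{equation}
Cover $\Gamma$ by $\NC(\Gamma,\rho/2)$ balls of radius $\rho/2$, pick
a point of $\Gamma$ in each, and add the opposite points. This gives a
symmetric set $V\subset\Gamma$ such that every point of $\Gamma$ is
within $\rho$ of $V$. By Lemma~\ref{l:fat},
\begin{equation}
\label{e:V}
\log\abs V\leq C\big(1+\sid(\varepsilon/(32L))\big)\mathcal L^2.
\end{equation}
Let $\pi\colon\Gamma\to V$ be a nearest point map for the
$\ell^\infty$ norm, with ties broken in a fixed order. Apply
Theorem~\ref{t:est} to the dictionary whose feature map is
$\pi\circ\Phi$. The corresponding event $\Omega_1$ has probability at
least $1/2$. Fix $\omega$ in it, and let $A_n(z)$ be the resulting
estimator. This learner is deterministic.

On $\BB$, the empirical risks of the two dictionaries differ by at
most $L\rho$. By Theorem~\ref{t:est}\ref{t:est1}, the learner has
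accuracy $\tau\log(4eN)+2L\rho=\varepsilon$ for the original
dictionary. The stability bound follows from
Theorem~\ref{t:est}\ref{t:est2}.

It remains to estimate $s_1$. For the rounded dictionary, the set
$\Gamma$ is replaced by a subset of $\conv V$. Apply
Lemma~\ref{l:hull} with $t=\tau/(4L)=\rho/(2\log(4eN))$. In its
notation, $a\leq C\mathcal L$ and $b\leq C\mathcal L^5$. Hence
$\log\NC(\conv V,t)\leq C\mathcal L^5\log\abs V$. The sparsity bound
now follows from \eqref{e:s1} and \eqref{e:V}.
\end{proof}

\section{Lower bounds}
\label{s:low}

In this section we prove Theorem~\ref{t:main}\ref{t:main2} and
Proposition~\ref{p:subset}. We use a version with margin of the
simplicial spheres of \cite{CMW}.

\begin{definition}
Let $d\geq1$ be an integer and let $t>0$. A \emph{$(d,t)$-sphere} is a
finite triangulation $\Theta$ of the unit sphere of $\RR^d$, invariant
under $\theta\mapsto-\theta$, together with a labeled point
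$(x_v,y_v)\in\XC\times\{-1,1\}$ for each vertex $v$, such that the
following hold:
\begin{enumerate}
\item
$(x_{-v},y_{-v})=(x_v,-y_v)$ for every vertex $v$.
\item
For each simplex there is $u\in\BB$ such that $y_vf_u(x_v)\geq t$ at
all of its vertices $v$.
\end{enumerate}
\end{definition}

It follows from the definition that no simplex contains two opposite
vertices.

\begin{lemma}
\label{l:sph}
Suppose that $d=\sid(t)\geq1$ and that $0<t'<t$. Then there exists a
$(d,t')$-sphere.
\end{lemma}
\begin{proof}
Let $S$ attain $\sid(t)$. We identify the sphere with the boundary of
the cross-polytope $\BB\cap\RR^S$. Subdivide it barycentrically until
every simplex has $\ell^1$ diameter at most $(t-t')/2$. For each pair
of opposite vertices $\pm v$, choose $x_v=x_{-v}$ such that
$\abs{f_v(x_v)}\geq(t+t')/2$, and set $y_v=\sign f_v(x_v)$. If $u$ is
any point of a simplex with vertex $v$, then
$y_vf_u(x_v)\geq(t+t')/2-\norm{u-v}_1\geq t'$.
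\end{proof}

\begin{proposition}
\label{p:low}
Suppose that {\rm(M)} holds, that there exists a $(d,t)$-sphere, and
that $\varepsilon<ct$. Then the conclusions \ref{t:main2a} and
\ref{t:main2b} of Theorem~\ref{t:main}\ref{t:main2} hold for every
$s$-sparse learner with $2s<d$, with $d$ in place of $\sid(t)$.
\end{proposition}
\begin{proof}
Set $\gamma=(ct-\varepsilon)/L$ and $\ell_0=\ell(\cdot,1)$, so that
$\ell(\xi,y)=\ell_0(y\xi)$ for $y=\pm1$. By convexity,
$\ell_0(\xi)\leq\ell_0(0)-c\xi$ on $[0,1]$. Moreover, a subgradient at
$0$ provides $L_0\in[c,L]$ such that $\ell_0(\xi)\geq\ell_0(0)-L_0\xi$
on $\RR$. Let $P$ be a distribution carried by the labeled points of
one simplex. Then $\min R_P(\BB)\leq\ell_0(0)-ct$, and therefore
\begin{equation}
\label{e:corr}
(\forall u\in\RR^\KK)\quad
R_P(u)\leq\min R_P(\BB)+\varepsilon\quad\Rightarrow\quad
\int yf_u(x)\,dP(x,y)\geq\gamma.
\end{equation}
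Let $\mathcal V$ be the span of the dictionary, equipped with
$\norm\cdot_\infty$, and let $\Sigma=\{f_u\mid\norm u_0\leq d-1\}$.
Let $c_0$ be the constant provided for them by Lemma~\ref{l:bu}. We
denote by $p_v(\theta)$ the barycentric coordinates of
$\theta\in\Theta$.

\ref{t:main2a}:
Fix $n$. We first associate a sample $z(\theta)$ with each $\theta$.
Enumerate the vertices as $\pm v_1,\pm v_2,\ldots$, and set
$w_j=\sum_{l\leq j}(p_{v_l}+p_{-v_l})$, with $w_0=0$. These functions
are continuous and even. For $1\leq i\leq n$, let $j$ be the index
such that
\begin{equation}
w_{j-1}(\theta)\leq\frac{i-1/2}{n}<w_j(\theta).
\end{equation}
Exactly one of the vertices $\pm v_j$ has a positive barycentric
coordinate at $\theta$. Its labeled point is the $i$th entry of
$z(\theta)$. All entries of $z(\theta)$ come from one simplex, and
$z(-\theta)$ is $z(\theta)$ with all labels reversed.

At any $\theta_0$, at most $d$ barycentric coordinates are nonzero.
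The numbers $w_j(\theta_0)$ thus take at most $d-1$ values in
$\left]0,1\right[$. If $(i-1/2)/n$ is not one of these values, then
the $i$th entry of $z(\theta)$ is constant near $\theta_0$. Hence, for
$\theta$ near $\theta_0$, the samples $z(\theta)$ and $z(\theta_0)$
differ in at most $d-1$ entries.

Set $h(\theta)=A_n(z(\theta))-A_n(z(-\theta))$. This map is odd and
$\norm{h(\theta)}_0\leq2s\leq d-1$. Apply \eqref{e:corr} to the
empirical distributions of $z(\theta)$ and $z(-\theta)$, and add the
two inequalities. This shows that the average of $yf_{h(\theta)}(x)$
over $z(\theta)$ is at least $2\gamma$. Consequently,
\begin{equation}
\label{e:big}
\norm{f_{h(\theta)}}_\infty\geq2\gamma\quad\text{and}\quad
\norm{h(\theta)}_\infty\geq2\gamma/d.
\end{equation}

Let $\norm\cdot$ be one of the two seminorms
$u\mapsto\norm{f_u}_\infty$ and $u\mapsto\norm u_\infty$. Set
$b=\sup_{z\sim z'}\norm{A_n(z)-A_n(z')}$, which we may assume to be
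finite. Every $\theta_0$ has an open neighborhood on which
$\norm{h-h(\theta_0)}\leq2db$. Take a finite subcover, with base
points $\theta_l$, and a partition of unity $(\chi_l)$ subordinate to
it. The continuous map $\sum_l\chi_lh(\theta_l)$ is within $2db$ of
$h$. Since $h$ is odd, the odd part $\overline h$ of this map also
satisfies $\norm{\overline h-h}\leq2db$ everywhere.

For the first seminorm, $b=\beta_n$. By Lemma~\ref{l:bu} and
\eqref{e:big}, there is $\theta$ such that
\begin{equation}
2d\beta_n\geq\dist(f_{\overline h(\theta)},\Sigma)
\geq c_0\norm{f_{\overline h(\theta)}}_\infty
\geq c_0(2\gamma-2d\beta_n).
\end{equation}
Hence $\beta_n\geq c_0\gamma/(d(1+c_0))$, and this bound does not
depend on $n$. For the second seminorm, the last assertion of
Lemma~\ref{l:bu} gives in the same way $2db\geq2\gamma/d-2db$, that
is, $b\geq\gamma/(2d^2)$.

\ref{t:main2b}:
After increasing $\varepsilon$ slightly, we may assume that, for all
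large $n$, $\EE R_P(A_n(Z))\leq\min R_P(\BB)+\varepsilon$ for every
$P$. Fix such an $n$. Let $P_\theta$ give mass $p_v(\theta)$ to
$(x_v,y_v)$, and set $\overline u(\theta)=\EE A_n(Z)$, where $Z$ has
law $P_\theta^{\otimes n}$. This expectation is a polynomial in the
barycentric coordinates. Hence
$h(\theta)=\overline u(\theta)-\overline u(-\theta)$ is continuous and
odd. By Jensen's inequality, $\overline u(\theta)$ satisfies the
premise of \eqref{e:corr} for $P_\theta$. As above, it follows that
$\norm{f_{h(\theta)}}_\infty\geq2\gamma$.

Apply the Efron--Stein inequality for a Euclidean norm on the
finite-dimensional space $\mathcal V$. By equivalence of norms,
\begin{equation}
\EE\norm{f_{A_n(Z)}-f_{\overline u(\theta)}}_\infty
\leq c_1\sqrt n\,\beta_n,
\end{equation}
where $c_1$ depends only on $\mathcal V$. Thus
$f_{\overline u(\theta)}$ is within $c_1\sqrt n\,\beta_n$ of a
combination of at most $s$ features, and
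$\dist(f_{h(\theta)},\Sigma)\leq2c_1\sqrt n\,\beta_n$ for every
$\theta$. Lemma~\ref{l:bu} now gives
$\sqrt n\,\beta_n\geq c_0\gamma/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{t:main2}]
Apply Lemma~\ref{l:sph} and Proposition~\ref{p:low} with
$t'\in\left]\varepsilon/c,t\right[$, and let $t'\uparrow t$ in the
explicit bound. Taking $t=2\varepsilon/c$ gives the first inequality
in \eqref{e:char}. The second one follows from \ref{t:main1}, since
$\norm{f_u}_\infty\leq\norm u_1$.
\end{proof}

\begin{remark}
\label{r:log}
Let $\XC$ be the unit sphere of $\RR^p$, with $p\geq2$, and let
$\phi_k=\scal{\cdot}{w_k}$, where $(w_k)_{k\in\KK}$ is a Euclidean
$1/2$-net of $\XC$ with $N\leq5^p$. Random signs show that
$\sid(t)\leq1/t^2$, whatever $p$ is. Take a symmetric triangulation of
$\XC$ whose simplices have diameter at most $1/4$, and choose the
labeled points so that $y_vx_v=v$. The vertices of any simplex are
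within $3/4$ of some $w_k$, and so they satisfy $\scal{v}{w_k}>1/2$.
This is a $(p,1/2)$-sphere. By Proposition~\ref{p:low},
$s_*(\varepsilon)\geq p/2\geq(\log N)/4$ for $\varepsilon<c/2$. Hence
$s_*$ cannot be bounded in terms of the Sidon dimension alone.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:subset}]
Equip $\RR^n$ with the norm $\norm y_n=\norm y_2/\sqrt n$, and write
$Xu=(f_u(x_i))_{1\leq i\leq n}$. Set $\rho=2\sqrt\varepsilon$ and
$\mathsf m=\rk_z(\rho)$, and let $S$ attain $\mathsf m$. Let $W$ be the
span of the eigenvectors of $M_{z,S}$ whose eigenvalues exceed
$\rho^2$. For $w\in W$,
\begin{equation}
\norm{Xw}_n^2\geq\rho^2\abs S\,\norm w_2^2\geq\rho^2\norm w_1^2.
\end{equation}
Therefore $E=X(W)$ has dimension $\mathsf m$, and its ball $B$ of
radius $\rho$ centered at $0$ is contained in
$X(\BB)\subset[-1,1]^n$.

For a response vector $y\in B$, we have $\min F_z(\BB)=0$. By
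hypothesis, $y$ is then within $\rho/2$ of one of $\binom Ns$
subspaces of dimension at most $s$. This remains true after these
subspaces are projected orthogonally onto $E$, and the nearest point
to $y$ in each of them has norm at most $\rho$. In each subspace, the
ball of radius $\rho$ is covered by $9^s$ balls of radius $\rho/4$.
Hence $B$ is covered by $\binom Ns9^s$ balls of radius $3\rho/4$.
Comparing volumes gives $(4/3)^{\mathsf m}\leq(9eN/s)^s$, which proves
the first assertion. The second one follows from
Theorem~\ref{t:est}\ref{t:est1} and \ref{t:est4} with $\Lambda=2$.
\end{proof}

\section{Algorithm}
\label{s:alg}

Algorithm~\ref{algo} is a Bregman proximal gradient method \cite{BBT}
in which the regularizer $G$ serves as the kernel. The estimate below
is the usual one for such methods. The advantage of this kernel is
that Lemma~\ref{l:unif} applies to every iterate.

\begin{proof}[Proof of Theorem~\ref{t:alg}]
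By \eqref{e:kkt}, $u_m$ minimizes $\scal{g_m}{\cdot}+G$. By
\eqref{e:grad} and induction, $g_m\in L\Gamma$. The sparsity assertion
thus follows from Lemma~\ref{l:unif}.

Write $F=F_z$ and $\hu=\hu(z)$. For $u\in\BB$, set
\begin{equation}
\begin{cases}
D_m(u)=G(u)-G(u_m)+\scal{g_m}{u-u_m}\\
J_m(u)=F(u_m)+\scal{\nabla F(u_m)}{u-u_m}+G(u)+\vartheta D_m(u).
\end{cases}
\end{equation}
Lemma~\ref{l:sc} gives $D_m(u)\geq(\alpha/2)\norm{u-u_m}_1^2$. By (S),
$F(u)$ exceeds its linearization at $u_m$ by at most
$(\Lambda/2)\norm{u-u_m}_1^2\leq\vartheta D_m(u)$. Together with the
convexity of $F$, this yields $J\leq J_m\leq J+\vartheta D_m$ on
$\BB$. On the other hand, $J_m$ differs from
$(1+\vartheta)(\scal{g_{m+1}}{\cdot}+G)$ by a constant. Hence
$J_m(\hu)=J_m(u_{m+1})+(1+\vartheta)D_{m+1}(\hu)$, and therefore
\begin{equation}
J(u_{m+1})-J(\hu)+(1+\vartheta)D_{m+1}(\hu)\leq\vartheta D_m(\hu).
\end{equation}
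Since $u_0=0$, we have $D_0(\hu)=G(\hu)\leq\varepsilon$. It follows
that $D_m(\hu)\leq\varepsilon(\vartheta/(1+\vartheta))^m$, which gives
both estimates.
\end{proof}

\appendix

\section{Covering numbers}
\label{a:cov}

The first result relates the entropy of $\Gamma$ to the Sidon
dimension.

\begin{lemma}
\label{l:fat}
For every $t\in\left]0,1\right]$,
$\log\NC(\Gamma,t)\leq C\sid(t/4)\log^2(N/t)$.
\end{lemma}
\begin{proof}
Regard $\Gamma$ as a class of functions on $\KK$. A set $S\subset\KK$
is $t$-shattered if there is $w\in\RR^S$ such that, for every
$\sigma\in\{-1,1\}^S$, some $g^\sigma\in\Gamma$ satisfies
$\sigma_k(g^\sigma_k-w_k)\geq t$ for all $k\in S$. Suppose that this
holds, let $u$ be supported in $S$, and choose $\sigma$ so that
$\sigma_k\mu_k=\abs{\mu_k}$ on $S$. Since
$(g^\sigma-g^{-\sigma})/2\in\Gamma$,
\begin{equation}
\norm{f_u}_\infty=\sup_{g\in\Gamma}\scal{u}{g}
\geq\frac12\scal{u}{g^\sigma-g^{-\sigma}}\geq t\norm u_1.
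\end{equation}
Thus the largest cardinality $v$ of a $(t/4)$-shattered set is at most
$\sid(t/4)$. If $v=0$, then $\Gamma$ has diameter at most $t/2$ and
$\NC(\Gamma,t)=1$. Otherwise, the theorem of Alon, Ben-David,
Cesa-Bianchi, and Haussler \cite{ABCH}, in the form of
\cite[Theorem~12.8]{AB}, states that
\begin{equation}
\NC(\Gamma,t)\leq2\big(16N/t^2\big)^{v\log_2(8eN/(vt))}.
\end{equation}
The assertion follows by taking logarithms.
\end{proof}

The second result shows that the convex hull of a net of a convex set
has controlled entropy below the scale of the net. Its proof combines
Maurey's sampling argument \cite{Pis} with a dyadic averaging of the
kind used for quasilinear maps \cite{Kal}.

\begin{lemma}
\label{l:hull}
Let $V\subset\Gamma$ be finite, and suppose that every point of
$\Gamma$ is within $\rho$ of $V$ in the $\ell^\infty$ norm. Let
$t\in\left]0,1\right]$ and set
\begin{equation}
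a=\Big\lceil\log_2\frac{8\log(2N)}{t^2}\Big\rceil
\quad\text{and}\quad
b=\Big\lceil\frac{8a^2\rho^2\log(2N)}{t^2}\Big\rceil.
\end{equation}
Then $\log\NC(\conv V,t)\leq(1+2b)\log\abs V$.
\end{lemma}
\begin{proof}
We first recall the sampling argument. Let
$E\subset[-\xi,\xi]^\KK$ and $w\in\conv E$. Draw $j$ independent
points of $E$ with mean $w$. By Hoeffding's lemma, their average is at
expected $\ell^\infty$ distance at most $\xi\sqrt{2\log(2N)/j}$ from
$w$. Some average of $j$ points of $E$ is therefore at most that far
from $w$.

Let $\pi\colon\Gamma\to V$ be a nearest point map, and set
\begin{equation}
E=\Big\{\frac{v+v'}{2}-\pi\Big(\frac{v+v'}{2}\Big)
\;\Big|\;v,v'\in V\Big\}.
\end{equation}
This set is well defined because $\Gamma$ is convex. We have
$\abs E\leq\abs V^2$ and $E\subset[-\rho,\rho]^\KK$. By grouping its
terms in pairs, we can write an average of $2^j$ points of $V$ as an
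average of $2^{j-1}$ points of $V$ plus an element of $\conv E$. By
induction, every average of $2^a$ points of $V$ lies in $V+a\conv E$.

By the sampling argument, every point of $\conv V$ is within $t/2$ of
such an average. Likewise, every point of $a\conv E$ is within $t/2$
of $a$ times an average of $b$ points of $E$. Hence
$\NC(\conv V,t)\leq\abs V\abs E^b\leq\abs V^{1+2b}$.
\end{proof}

\section{Odd maps near a union of subspaces}
\label{a:bu}

\begin{lemma}
\label{l:bu}
Let $\mathcal V$ be a finite-dimensional normed space, let $d\geq1$,
and let $\Sigma\subset\mathcal V$ be a nonempty finite union of
subspaces of dimension at most $d-1$. There is $c_0>0$ such that every
odd continuous map $h$ from the unit sphere of $\RR^d$ to $\mathcal V$
satisfies
\begin{equation}
\dist(h(\theta),\Sigma)\geq c_0\norm{h(\theta)}
\quad\text{for some }\theta.
\end{equation}
If $\mathcal V=(\RR^\KK,\norm\cdot_\infty)$ and
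$\Sigma=\{u\mid\norm u_0\leq d-1\}$, one can take $c_0=1$.
\end{lemma}
\begin{proof}
A generic linear map $T\colon\mathcal V\to\RR^{d-1}$ is injective on
each of the subspaces. For such a map, $\ker T\cap\Sigma=\{0\}$. Since
$\Sigma$ is a closed cone, compactness gives $c_0>0$ such that
$\dist(v,\Sigma)\geq c_0\norm v$ for all $v\in\ker T$. By the
Borsuk--Ulam theorem, every odd continuous map from the unit sphere of
$\RR^d$ to $\RR^{d-1}$ has a zero. Hence $h(\theta)\in\ker T$ for some
$\theta$.

In the special case, $a(\theta)=\dist(h(\theta),\Sigma)$ is the $d$th
largest absolute value of an entry of $h(\theta)$, or $0$ if $d>N$.
Soft-threshold the entries of $h(\theta)$ at level $a(\theta)$. This
defines an odd continuous map with values in $\Sigma$. By the first
part, it vanishes at some $\theta$. At that point,
$\norm{h(\theta)}_\infty\leq a(\theta)$.
\end{proof}

\begin{thebibliography}{99}
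\small

\bibitem{ABCH}
N. Alon, S. Ben-David, N. Cesa-Bianchi, and D. Haussler,
Scale-sensitive dimensions, uniform convergence, and learnability,
\emph{J. ACM} 44 (2997 pages omitted), 1997.

\bibitem{AB}
M. Anthony and P. L. Bartlett,
\emph{Neural Network Learning: Theoretical Foundations}.
Cambridge University Press, 1999.

\bibitem{BCDD}
A. R. Barron, A. Cohen, W. Dahmen, and R. A. DeVore,
Approximation and learning by greedy algorithms,
\emph{Ann. Statist.} 36, 2008.

\bibitem{BBT}
H. H. Bauschke, J. Bolte, and M. Teboulle,
A descent lemma beyond Lipschitz gradient continuity: first-order
methods revisited and applications, \emph{Math. Oper. Res.} 42, 2017.

\bibitem{BRT}
P. J. Bickel, Y. Ritov, and A. B. Tsybakov,
Simultaneous analysis of Lasso and Dantzig selector,
\emph{Ann. Statist.} 37, 2009.

\bibitem{BHHLT}
A. Blondal, H. Hatami, P. Hatami, C. Lalov, and S. Tretiak,
Borsuk--Ulam and replicable learning of large-margin halfspaces,
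arXiv:2503.15294, 2025.

\bibitem{BE}
O. Bousquet and A. Elisseeff, Stability and generalization,
\emph{J. Mach. Learn. Res.} 2, 2002.

\bibitem{CLB}
A. Chakraborty, Y. Luo, and R. F. Barber,
Stability and accuracy trade-offs in statistical estimation,
arXiv:2601.11701, 2026.

\bibitem{CCMY}
Z. Chase, B. Chornomaz, S. Moran, and A. Yehudayoff,
Local Borsuk--Ulam, stability, and replicability,
\emph{Proc. STOC}, 2024.

\bibitem{CMS}
K. Chaudhuri, C. Monteleoni, and A. D. Sarwate,
Differentially private empirical risk minimization,
\emph{J. Mach. Learn. Res.} 12, 2011.

\bibitem{CMW}
B. Chornomaz, S. Moran, and T. Waknine, Spherical dimension,
arXiv:2503.10240, 2025.

\bibitem{CDPW}
A. Cohen, R. DeVore, G. Petrova, and P. Wojtaszczyk,
Optimal stable nonlinear approximation,
\emph{Found. Comput. Math.} 22, 2022.

\bibitem{CSV}
P. L. Combettes, S. Salzo, and S. Villa,
Consistent learning by composite proximal thresholding,
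\emph{Math. Program.} 167, 2018.

\bibitem{DDR}
C. De Mol, E. De Vito, and L. Rosasco,
Elastic-net regularization in learning theory,
\emph{J. Complexity} 25, 2009.

\bibitem{DHM}
R. A. DeVore, R. Howard, and C. Micchelli,
Optimal nonlinear approximation, \emph{Manuscripta Math.} 63, 1989.

\bibitem{Fed}
H. Federer, \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Fou}
S. Foucart, The sparsity of LASSO-type minimizers,
arXiv:2209.04986, 2022.

\bibitem{Gen}
C. Gentile, The robustness of the $p$-norm algorithms,
\emph{Mach. Learn.} 53, 2003.

\bibitem{KV}
A. Kalai and S. Vempala,
Efficient algorithms for online decision problems,
\emph{J. Comput. System Sci.} 71, 2005.

\bibitem{Kal}
N. J. Kalton, The three space problem for locally bounded $F$-spaces,
\emph{Compositio Math.} 37, 1978.

\bibitem{LT}
M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}.
Springer, 1991.

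\bibitem{LS}
Y. Li and J. W. Siegel,
Entropy-based convergence rates of greedy algorithms,
arXiv:2304.13332, 2023.

\bibitem{MB}
N. Meinshausen and P. B\"uhlmann, Stability selection,
\emph{J. R. Stat. Soc. Ser. B} 72, 2010.

\bibitem{Mig}
F. Mignot, Contr\^ole dans les in\'equations variationelles
elliptiques, \emph{J. Funct. Anal.} 22, 1976.

\bibitem{MPX}
G. L. Miller, R. Peng, and S. C. Xu,
Parallel graph decompositions using random shifts,
\emph{Proc. SPAA}, 2013.

\bibitem{Pis}
G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey,
\emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique,
1980--1981.

\bibitem{XCM}
H. Xu, C. Caramanis, and S. Mannor,
Sparse algorithms are not stable: a no-free-lunch theorem,
\emph{IEEE Trans. Pattern Anal. Mach. Intell.} 34, 2012.

\bibitem{YL}
X.-T. Yuan and P. Li,
Stability and risk bounds of iterative hard thresholding,
arXiv:2203.09413, 2022.

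\bibitem{ZH}
H. Zou and T. Hastie,
Regularization and variable selection via the elastic net,
\emph{J. R. Stat. Soc. Ser. B} 67, 2005.

\bibitem{ZHT}
H. Zou, T. Hastie, and R. Tibshirani,
On the ``degrees of freedom'' of the lasso,
\emph{Ann. Statist.} 35, 2007.

\end{thebibliography}

\end{document}
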